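\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}

\title[Alpha invariants via K3 surfaces]{Alpha invariants of birationally rigid\\ Fano threefolds via K3 surfaces}
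\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Okada and Won proved that a general birationally rigid singular Fano threefold of index one and of codimension two or three has alpha invariant at least one.
We give a short proof.
Its main step is the genus formula for curves on the anticanonical K3 surface, which replaces the study of Kawamata blowups and Sarkisov involutions.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We work over $\mbC$, and Fano varieties are $\mbQ$-factorial with terminal singularities.

This article concerns the {\it global log canonical threshold}, or {\it alpha invariant},
\[
\lct (X) = \sup \{\, c \mid \text{$(X,cD)$ is log canonical for every effective $D \equiv -K_X$} \,\}
\]
of a Fano $3$-fold $X$.
The bound $\lct (X) > 3/4$ yields a K\"ahler--Einstein metric \cite{Ti,DK} and $K$-stability \cite{OS}.
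The stronger bound $\lct (X) \ge 1$ is the one needed in the birational geometry of products \cite{Pu05,Ch08}.
For weighted hypersurfaces it is due to Cheltsov.

\begin{Thm}[\cite{Ch08}]
A general quasi-smooth Fano $3$-fold weighted hypersurface $X$ of index one with $(-K_X)^3 \le 1$ satisfies $\lct (X) = 1$.
\end{Thm}

In codimension $2$ and $3$ the birationally rigid families have been determined.

\begin{Thm}[\cite{Ok14,AZ,AO}, see also \cite{Ok26}] \label{thm:list}
Suppose that a general quasi-smooth Fano $3$-fold of index one and of codimension $2$ or $3$ is birationally rigid.
Then it is $X_{2,3} \subset \mbP^5$, or it belongs to one of the $18 + 3$ families described in \emph{Section \ref{sec:families}}.
\end{Thm}

Our purpose is to give a short proof of the following theorem of Kim, Okada and Won.

\begin{Thm}[\cite{KOW}] \label{mainthm}
Let $X$ be a general quasi-smooth Fano $3$-fold of index one which has codimension $2$ or $3$ in a weighted projective space.
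Assume that $X$ is birationally rigid and is not $X_{2,3} \subset \mbP^5$.
Then $\lct (X) \ge 1$.
If $X$ is not in the codimension $2$ family No.~$60$, then $\lct (X) = 1$.
\end{Thm}

\begin{Cor}[\cite{KOW}]
Such a $3$-fold is $K$-stable and carries an orbifold K\"ahler--Einstein metric.
\end{Cor}

In codimension $2$, $K$-stability has since been proved without generality assumptions by Okada \cite{Ok26}, and for the remaining families of index one by Morita \cite{Mo}.
These papers estimate delta invariants, or bound local alpha invariants by $1/2$, so they do not recover Theorem \ref{mainthm}.
We know of no earlier proof of it other than the original one.

That proof runs through the points of each family.
It computes isolating classes and the equations of a distinguished curve, imports information on the Mori cones of Kawamata blowups from \cite{Ok14,AO}, and analyzes the flops in the Sarkisov involutions of five families.

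We proceed differently.
In $17$ of the $18$ codimension $2$ families, the singular points of $X$ all lie on a K3 surface $S \in |A|$, where $A = -K_X$.
If $(X,D)$ is not log canonical at a point of $S$ of index $r \ge 1$, then the genus formula gives an irreducible curve on $S$ of degree $n A^3$ with
\[
4 n (n-1) < r (n^2 A^3 + 1).
\]
This forces $n < 3$, and a Noether--Lefschetz argument leaves only $n = 1, 2$, which are easily excluded.
Thus all points of $S$ in all $17$ families are treated together.
Outside $S$, a single inequality covers $16$ families, and a projection to the plane or to a quadric covers family No.~$8$.
Family No.~$60$ and the Pfaffian families need only B\'ezout's inequality and Nadel vanishing.
No Kawamata blowup or Sarkisov link appears.
We use no result of \cite{KOW}, and birational rigidity enters only through the list of families.

Several ingredients are borrowed.
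Lemma \ref{lem:bezout} is the method of isolating classes of \cite{CPR}, as used in \cite{Ch08,KOW} and, with orbifold multiplicities, in \cite{Ok26}.
Lemma \ref{lem:jets} and Section \ref{sec:sixteen} put in a uniform shape the arguments given in \cite{KOW} for the families of larger degree.
The finite projection and the singular hyperplane section in Section \ref{sec:Pfaff} also occur there.
The projection to the plane comes from \cite{Pu02,Ch01,dFEM}, and Nadel vanishing was applied to weighted hypersurfaces in \cite{ST}.
Lemma \ref{lem:NL} is the classical infinitesimal Noether--Lefschetz argument.
For smooth K3 surfaces, the Picard group has been used to estimate alpha and delta invariants in \cite{ACS,AbZ}.

\section{Preliminaries} \label{sec:prelim}

We abbreviate log canonical to lc.
Let $\msp$ be a point of a variety $V$ with isolated cyclic quotient singularities.
Near $\msp$, the variety is the quotient of a smooth germ, the {\it chart} at $\msp$, by a cyclic group acting freely outside the origin.
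The order $r = r_{\msp} \ge 1$ of the group is the {\it index} of $\msp$.
{\it The multiplicity $\mult_{\msp}$ of a cycle always means that of its preimage in the chart.}
Log canonicity can be tested in the chart, so the following standard facts hold for an effective $\mbQ$-divisor $D$ (see \cite[3.16, 7.5, 8.10]{Kol}).
\begin{itemize}
\item If $\mult_{\msp} (D) \le 1$, then $(V,D)$ is lc at $\msp$.
\item (Inversion of adjunction.) Let $T \not\subset \Supp (D)$ be a prime divisor through $\msp$ which is smooth in the chart. If $(T,D|_T)$ is lc at $\msp$, then so is $(V,T+D)$.
\end{itemize}

\subsection{The families} \label{sec:families}

The $18$ families of codimension $2$ consist of the complete intersections
\[
X = (F_1 = F_2 = 0) \subset \mbP (a_0,\dots,a_5), \qquad \deg F_i = d_i,
\]
in Table \ref{table}, numbered as in \cite[16.7]{IF}.
The coordinates are $x,y,z,s,t,u$, and $A = -K_X$ is the class of $\mcO_X (1)$.
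In the table, $r_{\max}$ is the largest index of a point of $X$ and
\[
\theta = r_{\max} (4 A^3 + 1).
\]
We put $l = a_4$, except that $l = 2$ for family No.~$14$.

\begin{table}[htb]
\caption{The families of codimension $2$}
\label{table}
\begin{tabular}{clcccc}
No. & $X_{d_1,d_2} \subset \mbP (a_0,\dots,a_5)$ & $A^3$ & $r_{\max}$ & $\theta$ & $a_2 l A^3$ \\
\hline
8 & $X_{4,6} \subset \mbP (1,1,2,2,2,3)$ & $1$ & $2$ & $10$ & $4$ \\
14 & $X_{6,6} \subset \mbP (1,2,2,2,3,3)$ & $1/2$ & $2$ & $6$ & $2$ \\
20 & $X_{6,8} \subset \mbP (1,2,2,3,3,4)$ & $1/3$ & $3$ & $7$ & $2$ \\
24 & $X_{6,10} \subset \mbP (1,2,2,3,4,5)$ & $1/4$ & $4$ & $8$ & $2$ \\
31 & $X_{8,10} \subset \mbP (1,2,3,4,4,5)$ & $1/6$ & $4$ & $20/3$ & $2$ \\
37 & $X_{8,12} \subset \mbP (1,2,3,4,5,6)$ & $2/15$ & $5$ & $23/3$ & $2$ \\
45 & $X_{10,12} \subset \mbP (1,2,4,5,5,6)$ & $1/10$ & $5$ & $7$ & $2$ \\
47 & $X_{10,12} \subset \mbP (1,3,4,4,5,6)$ & $1/12$ & $4$ & $16/3$ & $5/3$ \\
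51 & $X_{10,14} \subset \mbP (1,2,4,5,6,7)$ & $1/12$ & $6$ & $8$ & $2$ \\
59 & $X_{12,14} \subset \mbP (1,4,4,5,6,7)$ & $1/20$ & $5$ & $6$ & $6/5$ \\
60 & $X_{12,14} \subset \mbP (2,3,4,5,6,7)$ & $1/30$ & $5$ & -- & -- \\
64 & $X_{12,16} \subset \mbP (1,2,5,6,7,8)$ & $2/35$ & $7$ & $43/5$ & $2$ \\
71 & $X_{14,16} \subset \mbP (1,4,5,6,7,8)$ & $1/30$ & $6$ & $34/5$ & $7/6$ \\
75 & $X_{14,18} \subset \mbP (1,2,6,7,8,9)$ & $1/24$ & $8$ & $28/3$ & $2$ \\
76 & $X_{12,20} \subset \mbP (1,4,5,6,7,10)$ & $1/35$ & $7$ & $39/5$ & $1$ \\
78 & $X_{16,18} \subset \mbP (1,4,6,7,8,9)$ & $1/42$ & $7$ & $23/3$ & $8/7$ \\
84 & $X_{18,30} \subset \mbP (1,6,8,9,10,15)$ & $1/120$ & $8$ & $124/15$ & $2/3$ \\
85 & $X_{24,30} \subset \mbP (1,8,9,10,12,15)$ & $1/180$ & $9$ & $46/5$ & $3/5$
\end{tabular}
\end{table}

Every row satisfies
\begin{equation} \label{eq:degrees}
a_5 < d_1, \qquad 2 a_3 \le d_1, \qquad 2 a_5 = d_2.
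\end{equation}
A {\it form} is a weighted homogeneous polynomial, and $H_g$ is the divisor cut out on $X$ by a form $g$.
The vertex belonging to a coordinate $w$ is written $\msp_w$.
The affine cone over $X$ is a $4$-dimensional complete intersection with an isolated singularity, hence is factorial \cite[XI, 3.14]{SGA2}.
Thus $\Cl (X) = \mbZ A$.
Moreover $H_g$ is prime if $g$ contains a coordinate as one of its monomials, since such a form has degree less than $d_1$ and cannot factor.

The $3$ families of codimension $3$ are indexed by $e \in \{5,6,7\}$.
Here
\[
X \subset \mbP (1, e-1, 5, e, e+1, e+2, e+3), \qquad A^3 = \frac{1}{e (e-1)},
\]
with coordinates $x,y,z,s,t,u,v$ in this order.
The equations are the $4 \times 4$ Pfaffians of a skew $5 \times 5$ matrix $(m_{ij})$, where $m_{ij}$ is a general form of degree $e+i+j-4$ for $i < j$.

In all cases $X$ has Picard number one.
An effective $\mbQ$-divisor numerically equivalent to $A$ is therefore a convex combination of such divisors with irreducible support, and log canonicity is preserved by convex combinations.
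So we adopt the following convention.

\begin{center}
{\it $D \equiv A$ is an effective $\mbQ$-divisor whose support is a prime divisor $G$.}
\end{center}

We must show that $(X,D)$ is lc.
After two lemmas on general members in Section \ref{sec:general}, this is done in Propositions \ref{prop:on} and \ref{prop:off} for the codimension $2$ families with $a_0 = 1$, in Proposition \ref{prop:60} for family No.~$60$, and in Proposition \ref{prop:Pfaff} for codimension $3$.
Theorem \ref{mainthm} follows, because outside family No.~$60$ the divisor $H_x \in |A|$ shows that $\lct (X) \le 1$.

\subsection{Methods on the $3$-fold}

\begin{Def}
For a form $g$ vanishing at $\msp \in X$, put $\sigma (g) = \deg g / \mult_{\msp} (H_g)$.
Forms $g_1,\dots,g_k$ {\it isolate $\msp$ on} a closed subset $T \subset X$ if $\msp$ is an isolated point of their common zero set in $T$.
\end{Def}

We always have $\sigma (g) \le \deg g$.
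If $r_{\msp} > 1$ divides $\deg g$, then $g$ is an invariant function on the chart and has no linear term there, so that $\sigma (g) \le \frac{1}{2} \deg g$.

\begin{Lem} \label{lem:bezout}
Let $\msp \in X$ have index $r$, and let $h$ be a form vanishing at $\msp$ but not on $G$.
Suppose that $\msp$ is isolated on $H_h$ by forms $g_i$ with $\sigma (g_i) \le \kappa$.
Then
\[
\mult_{\msp} (D \cdot H_h) \le r \kappa \deg (h) A^3
\quad \text{and} \quad
\mult_{\msp} (D) \le r \kappa \, \sigma (h) A^3.
\]
\end{Lem}

\begin{proof}
Let $C$ be a component of $D \cdot H_h$ through $\msp$.
Some $g_i$ does not vanish on $C$, and the local intersection number in the chart gives
\[
r \deg (g_i) (A \cdot C) \ge \mult_{\msp} (H_{g_i}) \mult_{\msp} (C).
\]
Hence $\mult_{\msp} (C) \le r \kappa (A \cdot C)$.
Summing over the components proves the first inequality.
The second follows from $\mult_{\msp} (D \cdot H_h) \ge \mult_{\msp} (D) \mult_{\msp} (H_h)$.
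\end{proof}

\begin{Lem}[{\cite[Proposition 3]{Pu05}}] \label{lem:line}
Suppose that $(X,D)$ is not lc at a nonsingular point $\msp$ but is lc in a punctured neighborhood of it.
Then the exceptional plane of the blowup of $\msp$ contains a line $\Lambda$ such that the proper transform $\tilde{D}$ satisfies
\[
\mult_{\msp} (D) + \mult_{\Lambda} (\tilde{D}) > 2.
\]
\end{Lem}

We use Nadel vanishing in the following form (cf.\ \cite[Lemma 3.1]{ST}).

\begin{Lem} \label{lem:nadel}
Let $(V,\Delta)$ be a projective $\mbQ$-factorial pair, with $\Delta \ge 0$, which is klt at the singular points of $V$.
Let $W$ be its non-klt locus, with the scheme structure given by the multiplier ideal.
If $N$ is a Weil divisor and $N - K_V - \Delta$ is ample, then $H^i (V, \mcI_W \otimes \mcO_V (N)) = 0$ for $i > 0$.
\end{Lem}

\begin{proof}
Take a log resolution $\varphi \colon Y \to V$.
The sheaf $\varphi_* \mcO_Y (K_Y + \lceil \varphi^* (N - K_V - \Delta) \rceil)$ has no higher cohomology by Kawamata--Viehweg vanishing.
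It equals $\mcI_W \otimes \mcO_V (N)$ on the nonsingular locus and $\mcO_V (N)$ on the klt locus.
\end{proof}

\subsection{Methods on the K3 surface}

\begin{Lem} \label{lem:milnor}
Let $C = (f = 0) \subset \mbC^2$ be a reduced curve germ with Milnor number $\mu$, and let $n \ge 1$ be rational.
If $(\mbC^2, \frac{1}{n} C)$ is not lc at the origin, then $\mu - 1 > 4 n (n-1)$.
\end{Lem}

\begin{proof}
By Varchenko's theorem \cite[Theorem 6.40]{KSC}, the log canonical threshold of $C$ is the infimum of $(w_1 + w_2)/d$ over all analytic coordinates $\xi, \eta$ and positive weights $w_1, w_2$, where $d$ is the weighted order of $f$.
So we can arrange that $d > n (w_1 + w_2)$.
The number $\mu$ is the intersection number of $\partial f/\partial \xi$ and $\partial f/\partial \eta$, whose weighted orders are at least $d - w_1$ and $d - w_2$.
Hence
\[
\mu - 1 \ge \frac{(d - w_1)(d - w_2)}{w_1 w_2} - 1 = \frac{d (d - w_1 - w_2)}{w_1 w_2} > n (n-1) \frac{(w_1 + w_2)^2}{w_1 w_2},
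\]
and the last fraction is at least $4$.
\end{proof}

\begin{Lem} \label{lem:genus}
Let $S$ be a projective surface with cyclic quotient singularities and $K_S \equiv 0$, and let $C \subset S$ be an irreducible curve.
For $\msq \in C$, let $\mu_{\msq}$ be the Milnor number of the preimage of $C$ in the chart at $\msq$.
Then, for every $\msp \in C$,
\[
C^2 + 1 \ge \frac{\mu_{\msp} - 1}{r_{\msp}} + \sum_{\msq \in C \setminus \{\msp\}} \left( 1 - \frac{1}{r_{\msq}} \right).
\]
\end{Lem}

\begin{proof}
Let $g (C)$ be the geometric genus of $C$ and $b_{\msq} \ge 1$ its number of branches at $\msq$.
It suffices to prove the genus formula
\[
(K_S + C) \cdot C = 2 g (C) - 2 + \sum_{\msq \in \Sigma} \left( b_{\msq} + \frac{\mu_{\msq} - 1}{r_{\msq}} \right),
\]
where $\Sigma \subset C$ is a finite set containing $\msp$ and all points at which $C$ or $S$ is singular.

In the chart at $\msq$, let $f (\xi,\eta) = 0$ be the preimage of $C$, with delta invariant $\delta$ and with $b$ branches.
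On its normalization, the residue of $d\xi \wedge d\eta / f$ has poles of total order $2 \delta$.
As a section of the sheaf of forms with logarithmic poles over the origin, it has total pole order $2 \delta - b$, which is $\mu_{\msq} - 1$ by Milnor's formula.
This sheaf is compatible with pullback by finite maps of smooth curve germs, and the chart has degree $r_{\msq}$.
Hence $(K_S + C) \cdot C$ exceeds the degree $2 g (C) - 2 + \sum b_{\msq}$ of the logarithmic canonical sheaf of the normalization of $C$ by $\sum (\mu_{\msq} - 1)/r_{\msq}$.
\end{proof}

\subsection{Generality assumptions}

\begin{Cond} \label{cond}
\begin{enumerate}
\item $X$ is quasi-smooth, and so is $H_x$ if $\deg x = 1$.
\item In codimension $2$, the monomial $u^2$ occurs in $F_2$.
\item For family No.~$14$, the forms $x,y,z,s$ have no common zero on $X$.
\item For family No.~$8$, the curve $L_{xy} = H_x \cap H_y$ is quasi-smooth.
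\item The conclusions of Lemmas \ref{lem:NL} and \ref{lem:jets} hold.
\end{enumerate}
\end{Cond}

A general $X$ satisfies (1), since $H_x$ is then a general member of one of the families of quasi-smooth K3 surfaces of Iano-Fletcher and Alt{\i}nok (see \cite[13.8]{IF}, \cite{Al,ABR}).
Condition (2) is possible by \eqref{eq:degrees}.
Condition (3) says that two quadratic forms in $t,u$ are coprime, and (4) follows from Bertini's theorem.
A few other evident open conditions on coefficients are stated where they are used.

\section{General members} \label{sec:general}

In this section and the next two, $X$ is a general member of a family in Table \ref{table} other than No.~$60$.

\begin{Lem} \label{lem:NL}
Every irreducible curve $C \subset H_x$ with $A \cdot C < 3 A^3$ is cut out on $H_x$ by a form.
\end{Lem}

\begin{proof}
We regard $S = H_x \subset \mbP = \mbP (a_1,\dots,a_5)$ as an embedding of smooth orbifolds.
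The canonical bundle of $S$ is trivial.
Since $S$ is a complete intersection, the sections of $\mcO_S (m)$ are forms and $H^1 (\mcO_S (m)) = 0$ for all $m$.

Let $\mcU$ be the space of pairs of equations defining such quasi-smooth surfaces.
The pairs $(S,C)$ with $A \cdot C < 3 A^3$ are parametrized by finitely many smooth varieties mapping to $\mcU$.
By generic smoothness, if $S$ is general, then every such curve $C \subset S$ deforms with $S$ in all directions of $\mcU$.
Hence the class $c_1 (C) \in H^1 (\Omega^1_S)$, like $c_1 (A) \ne 0$, is orthogonal to the image of the Kodaira--Spencer map under the pairing
\[
H^1 (T_S) \times H^1 (\Omega^1_S) \to H^2 (\mcO_S) \cong \mbC.
\]
This pairing is perfect by Serre duality.

Since $N_{S/\mbP} = \mcO_S (d_1) \oplus \mcO_S (d_2)$, the image of the Kodaira--Spencer map is that of the first arrow in the exact sequence
\[
H^0 (N_{S/\mbP}) \to H^1 (T_S) \to H^1 (T_{\mbP}|_S).
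\]
The Euler sequence $0 \to \mcO_S \to \bigoplus_{i \ge 1} \mcO_S (a_i) \to T_{\mbP}|_S \to 0$ embeds the last group in $H^2 (\mcO_S)$.
So the image has codimension at most one, and $c_1 (C)$ is proportional to $c_1 (A)$.
As $H^1 (\mcO_S) = 0$, the class of $C$ in $\Cl (S)/\mbZ A$ is torsion.

The group $\Cl (S)/\mbZ A$ is $\Pic (U)$, where $U$ is the affine cone over $S$ minus its vertex.
The link of a $3$-dimensional isolated complete intersection singularity is simply connected \cite{Ha}.
Hence $U$ has no nontrivial cyclic \'etale cover, and $\Pic (U)$ is torsion free.
Therefore $C \sim n A$ for an integer $n$.
\end{proof}

\begin{Lem} \label{lem:jets}
Let $\msp$ be any point of $X \setminus H_x \subset \mbA^5$.
\begin{enumerate}
\item Every affine hyperplane section of $X \setminus H_x$ has multiplicity at most $2$ at $\msp$.
\item For family No.~$8$, the member of $|A|$ through $\msp$ has at worst an ordinary double point at $\msp$.
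\end{enumerate}
\end{Lem}

\begin{proof}
Set $x = 1$.
Fix $\msp \in \mbA^5$ and consider all pairs $(F_1,F_2)$ defining a $3$-fold which is nonsingular at $\msp$.
Since $\dim X = 3$, it is enough to show that each assertion fails in codimension at least $4$ among these pairs.
Translations preserve the space of equations, so we may take $\msp$ to be the origin.
Write $\ell_i$ and $q_i$ for the linear and quadratic parts of $F_i$, and let $T = (\ell_1 = \ell_2 = 0) \cong \mbC^3$.
By \eqref{eq:degrees}, every monomial is allowed in $\ell_1$, $\ell_2$ and $q_2$, and every monomial in $y,z,s$ is allowed in $q_1$.

If (1) fails, then a nonzero linear function lies in $(F_1,F_2) + \mathfrak{m}_{\msp}^3$.
Comparing terms of degree one and two, we find that $\lambda_1 q_1 + \lambda_2 q_2$ vanishes on $T$ for some $(\lambda_1,\lambda_2) \ne (0,0)$.
If $\lambda_2 \ne 0$, this imposes at least $6 - 1 = 5$ conditions on $q_2$.
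Otherwise $q_1|_T = 0$.
Let $j \in \{0,1,2\}$ be the corank of the $2 \times 2$ matrix of coefficients of $t,u$ in $\ell_1,\ell_2$.
Corank $j$ imposes $j^2$ conditions, and $y,z,s$ then span a space of dimension $3-j$ of linear functions on $T$.
So the total number of conditions is at least $0 + 6$, $1 + 3$ or $4 + 1$.
This proves (1).

In (2) the surface is $H_y$.
It is singular at $\msp$ exactly when $\ell_1|_{y=0}$ and $\ell_2|_{y=0}$ are dependent, which defines an irreducible set of codimension $3$.
The singularity is an ordinary double point on an open subset of this set.
That subset is nonempty, as we see by taking $\ell_2 = y$ and $q_2$ general.
\end{proof}

\section{Points on $H_x$} \label{sec:on}

The following result covers, in particular, all singular points of $X$.

\begin{Prop} \label{prop:on}
The pair $(X,D)$ is lc at every point of $H_x$.
\end{Prop}

\begin{proof}
Suppose that it is not lc at a point $\msp \in S = H_x$ of index $r$.
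Since $S$ is quasi-smooth, we have $G \ne S$, and $(S,D|_S)$ is not lc at $\msp$.
Write $D|_S = \sum \gamma_i C_i$ and $n_i = (A \cdot C_i)/A^3$.
Then $\sum \gamma_i n_i = 1$, so $D|_S$ is a convex combination of the divisors $\frac{1}{n_i} C_i$.
We obtain an irreducible curve $C$ with $A \cdot C = n A^3$ such that $(S, \frac{1}{n} C)$ is not lc at $\msp$.

The Hodge index theorem gives $C^2 \le n^2 A^3$.
If $n \ge 2$, then Lemmas \ref{lem:milnor} and \ref{lem:genus} yield
\begin{equation} \label{eq:key}
4 n (n-1) < \mu_{\msp} - 1 \le r (n^2 A^3 + 1) \le \frac{n^2}{4} \, r (4 A^3 + 1).
\end{equation}
Since $\theta \le 10$ throughout Table \ref{table}, this implies $n < 8/3$.
Thus $n < 3$ in any case.
By Lemma \ref{lem:NL}, the curve $C$ is cut out on $S$ by a form of degree $n \in \{1,2\}$, and in particular $a_1 \le n$.

If $n = 1$, then $X$ is in family No.~$8$ and $C = L_{xy}$.
This curve is quasi-smooth, so $(S,C)$ is lc, a contradiction.

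If $n = 2$, then \eqref{eq:key} reads $9 \le \mu_{\msp} - 1 \le r (4 A^3 + 1)$.
As $a_1 \le 2$, the table leaves two possibilities.

{\it Family No.~$75$ and $r = 8$.}
The surface $S$ has a point of index $3$, where only $z$ and $u$ are nonzero, and $C = (y = 0)$ passes through it.
Lemma \ref{lem:genus} gives $\frac{1}{6} + 1 \ge \frac{9}{8} + \frac{2}{3}$, which is false.

{\it Family No.~$8$ and $r = 2$.}
The equation of $C$ is an even function on the chart, of multiplicity $m > 2$.
Hence $m \ge 4$.
On the minimal resolution of $S$, the proper transform of $C$ has self-intersection at most $4 - m^2/2 \le -4$.
This is impossible for an irreducible curve on a K3 surface.
\end{proof}

\section{Points outside $H_x$} \label{sec:off}

We now finish the codimension $2$ families with $a_0 = 1$.

\begin{Prop} \label{prop:off}
The pair $(X,D)$ is lc at every point of $X \setminus H_x$.
\end{Prop}

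For the rest of this section we suppose that $(X,D)$ is not lc at $\msp \notin H_x$, and we derive a contradiction.
The point $\msp$ is nonsingular and $\mult_{\msp} (D) > 1$.
After a translation of $\mbA^5$ we have $\msp = \msp_x$.

\subsection{Families other than No.~$8$} \label{sec:sixteen}

Let $V$ be the span of the affine coordinates $y,z,s,t$, or of $y,z,s$ for family No.~$14$.
These coordinates isolate $\msp$ on $X$ by Condition \ref{cond}.
We identify a nonzero $g \in V$ with its homogenization of least degree.
Then $H_g$ is prime and $2 \le \deg g \le l$.
Lemma \ref{lem:jets} gives $\mult_{\msp} (H_g) \le 2 \le \deg g$, and therefore $G \ne H_g$.

The non-lc locus of $(X,D)$ misses the ample divisor $H_x$, so it is finite and Lemma \ref{lem:line} applies.
The line $\Lambda$ corresponds to a plane $P \subset T_{\msp} X$.
Put
\[
V_0 = \{\, g \in V \mid dg|_P = 0 \,\},
\]
a subspace of codimension at most $2$.
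Every nonzero $g \in V_0$ satisfies
\begin{equation} \label{eq:two}
\mult_{\msp} (D \cdot H_g) > 2.
\end{equation}
Indeed, if $H_g$ is singular at $\msp$, then the left side is at least $2 \mult_{\msp} (D)$.
Otherwise the proper transform of $H_g$ contains $\Lambda$, and the left side is at least $\mult_{\msp} (D) + \mult_{\Lambda} (\tilde{D})$.

If $V_0 \cap \langle y,z \rangle$ contains some $h \ne 0$, then Lemma \ref{lem:bezout} applies with $\deg h \le a_2$ and $\kappa = l$.
If not, then $V = V_0 \oplus \langle y,z \rangle$ and $dy, dz$ are independent at $\msp$.
So $y = z = 0$ defines a smooth curve germ in $X$.
Since $V$ isolates $\msp$, some $h \in V_0$ is not identically zero on this germ, and then $y,z$ isolate $\msp$ on $H_h$.
Now Lemma \ref{lem:bezout} applies with $\deg h \le l$ and $\kappa = a_2$.
In both cases
\[
\mult_{\msp} (D \cdot H_h) \le a_2 l A^3 \le 2
\]
by Table \ref{table}, which contradicts \eqref{eq:two}.

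\subsection{Family No.~$8$}

Let $S = H_y$.
It is quasi-smooth along $L_{xy}$ by Condition \ref{cond}.
Together with Lemma \ref{lem:jets}, this shows that $S$ is a K3 surface with only ordinary double points.
In particular $(X,S)$ is lc at $\msp$, so $G \ne S$.
The forms $z,s,t$ isolate $\msp$ on $S$, and Lemma \ref{lem:bezout} gives $\mult_{\msp} (D) \mult_{\msp} (S) \le 2$.
Hence $S$ is nonsingular at $\msp$, and $(S,\Delta)$ is not lc at $\msp$, where $\Delta = D|_S$.

We can write
\[
F_1|_{y=0} = \beta x u + Q (x^2,z,s,t)
\]
with $\beta \in \mbC$ and a quadratic form $Q$.
As $X$ is general, $\beta$ vanishes for only one member of the pencil $|A|$, and $Q$ is nondegenerate for that member.
The forms $x^2,z,s,t$ define a finite morphism $\pi \colon S \to \mbP^3$.
Its hyperplane class $H = 2 A|_S$ satisfies $H^2 = 4$ and $H \equiv 2 \Delta$.

{\it Suppose that $\beta \ne 0$.}
The equations of $S$ express $x u$ and $u^2$ in terms of $x^2,z,s,t$.
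So these four forms generate the even part of the coordinate ring, and $\pi$ embeds $S$ as a quartic surface.

We claim that the coefficients of $\Delta$ are at most $1$.
Since $H \cdot \Delta = 2$, only the coefficient $\gamma$ of a line $\Gamma$ is in question.
The line contains $k \le 3$ singular points of $S$, because the partial derivatives of the quartic are cubics.
Then $\Gamma^2 = -2 + k/2$ and $(H - \Gamma) \cdot \Gamma = 3 - k/2 \ge 3/2$.
The pencil $|H - \Gamma|$ has no base point outside $\Gamma$, so $H - \Gamma$ is nef.
Thus $3/2 = (H - \Gamma) \cdot \Delta \ge 3 \gamma/2$, as claimed.

Let $\rho \colon S \to \mbP^2$ be the projection from a general point of $\mbP^3$.
It is \'etale at $\msp$, and its fiber through $\msp$ contains no other point of $\Supp (\Delta)$.
Hence the germ of $(\mbP^2, \rho_* \Delta)$ at $\rho (\msp)$ is isomorphic to that of $(S,\Delta)$ at $\msp$.
Take $c < 1$ close to $1$ and a line $\ell \not\ni \rho (\msp)$.
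The non-klt locus of $(\mbP^2, c \rho_* \Delta + \ell)$ contains $\ell$ and, by the claim, has $\rho (\msp)$ as an isolated point.
But the boundary has degree $2 c + 1 < 3$, so this locus is connected by Lemma \ref{lem:nadel} with $N = 0$.
This is a contradiction.

{\it Suppose that $\beta = 0$.}
Now $\pi$ maps $S$ onto the quadric $(Q = 0) \cong \mbP^1 \times \mbP^1$.
Let $\Phi_1, \Phi_2$ be the fibers through $\msp$ of the two morphisms $S \to \mbP^1$.
From $\Phi_1 + \Phi_2 \sim H$ and $\Phi_i^2 = 0$ we get $\Delta \cdot \Phi_i = 1$.
The functions $z,s,t,u$ embed the surface $S$ near $\msp$, so the differential of $\pi = (z,s,t)$ is nonzero there.
Hence one of the two fibers, say $\Phi_1$, is smooth at $\msp$.

Let $\Gamma$ be the component of $\Phi_1$ through $\msp$, and write $\Delta = \gamma \Gamma + \Delta'$ with $\Gamma \not\subset \Supp (\Delta')$.
Since $\pi$ is finite, $\Gamma \cdot \Phi_2$ is a positive integer.
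Both fibers are nef, so
\[
\gamma \le \Delta \cdot \Phi_2 = 1, \qquad (\Delta' \cdot \Gamma)_{\msp} \le \Delta \cdot \Phi_1 = 1.
\]
By inversion of adjunction $(S, \Gamma + \Delta')$ is lc at $\msp$, and hence so is $(S,\Delta)$.
This contradiction completes the proof of Proposition \ref{prop:off}. \qed

\section{Family No.~$60$} \label{sec:60}

Here $|A|$ is empty, and this very fact disposes of the nonsingular points.

\begin{Prop} \label{prop:60}
If $X = X_{12,14} \subset \mbP (2,3,4,5,6,7)$ is general, then $(X,D)$ is lc.
\end{Prop}

\begin{proof}
Let $\msp$ be a singular point, so that its index is $r \in \{2,3,5\}$.
By generality $t^2, z^3$ occur in $F_1$ and $u^2, t z^2, s^2 z$ occur in $F_2$.
It follows that the coordinate of weight $r$ is nonzero at $\msp$.
After a change of coordinates, $\msp$ is $\msp_x$, $\msp_y$ or $\msp_s$.

At $\msp_y$ the linear part of $F_2$ comes from the monomials $y^3 s$ and $y^4 x$.
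The first occurs by generality, and we remove the second by changing $s$.
Then $\mult_{\msp_y} (H_s) \ge 2$.
At $\msp_s$ the linear part of $F_2$ comes from $s^2 z$ alone, so $\mult_{\msp_s} (H_z) \ge 2$.
Recalling that $\sigma (g) \le \frac{1}{2} \deg g$ when $r$ divides $\deg g$, we obtain the following data.
\[
\begin{array}{cccccc}
\msp & r & \text{forms isolating $\msp$ on $X$} & \kappa & h & \text{bound for $\sigma (h)$} \\
\hline
\msp_x & 2 & y,z,s,t & 5 & y \text{ or } z & 3 \\
\msp_y & 3 & x,z,s,t & 4 & x \text{ or } s & 5/2 \\
\msp_s & 5 & x,y,z & 3 & x \text{ or } z & 2
\end{array}
\]
The two choices of $h$ in a row define distinct prime divisors, so one of them does not vanish on $G$.
In each row $r \kappa \, \sigma (h) \le 30 = 1/A^3$.
By Lemma \ref{lem:bezout}, the pair $(X,D)$ is lc at the singular points.

Suppose that the log canonical threshold $c$ of $(X,D)$ is less than $1$.
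Then $(X,cD)$ is klt at the singular points.
Its non-klt scheme $W$ is nonempty, and $\dim W \le 1$ because $\Cl (X) = \mbZ A$.
Let $m \in \{0,1\}$.
Applying Lemma \ref{lem:nadel} with $N = m A$ to the boundaries $cD$ and $0$, we see that $H^1 (\mcO_W (mA)) = 0$ and that $H^0 (\mcO_X (mA)) \to H^0 (\mcO_W (mA))$ is surjective.
Thus $\chi (\mcO_W) = 1$ and $\chi (\mcO_W (A)) = 0$.
But $\mcO_W (A)$ is an ample line bundle on a scheme of dimension at most one, so $\chi (\mcO_W (A)) \ge \chi (\mcO_W)$ by Riemann--Roch.
This is a contradiction.
\end{proof}

\section{Pfaffian Fano $3$-folds} \label{sec:Pfaff}

Let $X$ be a general member of the codimension $3$ family with parameter $e \in \{5,6,7\}$.
Its degree is so small that Lemma \ref{lem:bezout} suffices at every point.

\begin{Lem} \label{lem:Pfaff}
\begin{enumerate}
\item The forms $x,y,z,s$ define a finite morphism $X \to \mbP (1,e-1,5,e)$.
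\item If $e = 5$, then $X \cap (x = y = t u = 0)$ is finite.
\end{enumerate}
\end{Lem}

\begin{proof}
We suppress nonzero constant coefficients.
On $x = y = z = s = 0$ we have
\[
m_{14}, m_{23} = t, \qquad m_{15}, m_{24} = u, \qquad m_{25}, m_{34} = v,
\]
and the other entries vanish.
Three of the Pfaffians become $t^2$, $u^2 + t v$ and $v^2$.
So $x,y,z,s$ have no common zero on $X$, which proves (1).

If $e = 5$ and we only set $x = y = 0$, then the same formulas hold, $m_{12} = m_{35} = 0$, and $m_{13}, m_{45}$ are nonzero forms in $z,s$.
Four of the Pfaffians are
\[
t^2 + m_{13} u, \qquad u^2 + t v, \qquad v^2 + m_{45} t, \qquad m_{13} m_{45} + u v.
\]
Thus $t u = 0$ forces $t = u = v = m_{13} m_{45} = 0$, which proves (2).
\end{proof}

\begin{Prop} \label{prop:Pfaff}
We have $\mult_{\msp} (D) \le 1$ for every $\msp \in X$. In particular $(X,D)$ is lc.
\end{Prop}

\begin{proof}
The ample divisor $H_x$ is quasi-smooth, hence prime, and the assertion holds for $D = H_x$.
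So we assume $G \ne H_x$.
By Lemma \ref{lem:bezout}, it suffices to find $h$ and $\kappa$ as in that lemma with $r \kappa \, \sigma (h) \le e (e-1)$, where $r$ is the index of $\msp$.

Suppose that $\msp \in H_x$, and take $h = x$.
We use the finite morphism $H_x \to \mbP (e-1,5,e)$.
Any two of these three weights are either both equal to $5$, or coprime with product at most $e (e-1)$.
If $r = 1$, choose one of $y,z,s$ which is nonzero at $\msp$.
With each of the other two it forms a binomial vanishing at $\msp$, whose degree is the least common multiple of the two weights.
These two binomials isolate $\msp$ on $H_x$, so we can take $\kappa = e (e-1)$.

If $r > 1$, then $r$ divides the weight of every coordinate which is nonzero at $\msp$.
After a linear change of the coordinates of weight $5$, exactly one of $y,z,s$ is nonzero at $\msp$.
Let $a$ be its weight.
The other two isolate $\msp$ on $H_x$; let $w$ be either of them.
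If $\deg w \ne a$, then $r \sigma (w) \le a \deg w \le e (e-1)$.
If $\deg w = a$, then $r = a = 5$ and $r \sigma (w) \le 25/2 < e (e-1)$.

Now suppose that $\msp \notin H_x$.
Then $r = 1$, and after a translation $\msp = \msp_x$.
The forms $y,z,s$ isolate $\msp$ on $X$, so we take $\kappa = e$ and look for $h$ with $\sigma (h) \le e-1$.
If $G \not\subset H_y$, take $h = y$.
If $G \subset H_y$ and $e \ge 6$, take $h = z$, which does not vanish on $G$ by Lemma \ref{lem:Pfaff}.

Finally let $G \subset H_y$ and $e = 5$.
Some nonzero linear combination of the four affine coordinates $z,s,t,u$ vanishes on $T_{\msp} X$.
Let $h$ be its homogenization of least degree.
Then $h|_{x=0}$ is a nonzero multiple of $t$ or of $u$, or a nonzero linear form in $z,s$.
By Lemma \ref{lem:Pfaff} the set $X \cap (x = y = h = 0)$ is finite, so $h$ does not vanish on $G$.
Since $\sigma (h) \le 7/2 < e - 1$, the proof is complete.
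\end{proof}

\begin{thebibliography}{dFEM}

\bibitem[AbZ]{AbZ}
H.~Abban and Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023).

\bibitem[ACS]{ACS}
H.~Ahmadinezhad, I.~Cheltsov and J.~Schicho, \emph{On a conjecture of Tian}, Math. Z. \textbf{288} (2018).

\bibitem[AO]{AO}
H.~Ahmadinezhad and T.~Okada, \emph{Birationally rigid Pfaffian Fano 3-folds}, Algebr. Geom. \textbf{5} (2018); arXiv:1508.02974.

\bibitem[AZ]{AZ}
H.~Ahmadinezhad and F.~Zucconi, \emph{Mori dream spaces and birational rigidity of Fano 3-folds}, Adv. Math. \textbf{292} (2016).

\bibitem[Al]{Al}
S.~Alt{\i}nok, \emph{Graded rings corresponding to polarised K3 surfaces and $\mbQ$-Fano 3-folds}, Ph.D. thesis, University of Warwick, 1998.

\bibitem[ABR]{ABR}
S.~Alt{\i}nok, G.~Brown and M.~Reid, \emph{Fano 3-folds, K3 surfaces and graded rings}, Contemp. Math. \textbf{314} (2002); arXiv:math/0202092.

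\bibitem[Ch01]{Ch01}
I.~Cheltsov, \emph{Log canonical thresholds on hypersurfaces}, Sb. Math. \textbf{192} (2001).

\bibitem[Ch08]{Ch08}
I.~Cheltsov, \emph{Fano varieties with many selfmaps}, Adv. Math. \textbf{217} (2008).

\bibitem[CPR]{CPR}
A.~Corti, A.~Pukhlikov and M.~Reid, \emph{Fano 3-fold hypersurfaces}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.

\bibitem[dFEM]{dFEM}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003); arXiv:math/0212211.

\bibitem[DK]{DK}
J.-P.~Demailly and J.~Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001).

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

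\bibitem[Ha]{Ha}
H.~Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971).

\bibitem[IF]{IF}
A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.

\bibitem[KOW]{KOW}
I.-K.~Kim, T.~Okada and J.~Won, \emph{Alpha invariants of birationally rigid Fano threefolds}, Int. Math. Res. Not. (2018); arXiv:1604.00252.

\bibitem[Kol]{Kol}
J.~Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. \textbf{62}, Part 1, Amer. Math. Soc., 1997.

\bibitem[KSC]{KSC}
J.~Koll\'ar, K.~E.~Smith and A.~Corti, \emph{Rational and nearly rational varieties}, Cambridge Univ. Press, 2004.

\bibitem[Mo]{Mo}
Y.~Morita, \emph{K-stability of Fano 3-fold weighted complete intersections of index 1}, arXiv:2612.29089.

\bibitem[OS]{OS}
Y.~Odaka and Y.~Sano, \emph{Alpha invariant and K-stability of $\mbQ$-Fano varieties}, Adv. Math. \textbf{229} (2012).

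\bibitem[Ok14]{Ok14}
T.~Okada, \emph{Birational Mori fiber structures of $\mbQ$-Fano 3-fold weighted complete intersections}, Proc. Lond. Math. Soc. \textbf{109} (2014).

\bibitem[Ok26]{Ok26}
T.~Okada, \emph{K-stability and birational rigidity of Fano 3-fold weighted complete intersections}, arXiv:2609.01389.

\bibitem[Pu02]{Pu02}
A.~V.~Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math. \textbf{66} (2002); arXiv:math/0201302.

\bibitem[Pu05]{Pu05}
A.~V.~Pukhlikov, \emph{Birational geometry of Fano direct products}, Izv. Math. \textbf{69} (2005); arXiv:math/0405011.

\bibitem[ST]{ST}
T.~Sano and L.~Tasin, \emph{On K-stability of Fano weighted hypersurfaces}, arXiv:2111.15209.

\bibitem[Ti]{Ti}
G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1 (M) > 0$}, Invent. Math. \textbf{89} (1987).

\end{thebibliography}

\end{document}
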